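# The critical coupling for stable charged Q-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci and Fortunato proved that the nonlinear Klein–Gordon–Maxwell system with a nonnegative potential $W$ has stable charged Q-balls when the coupling $q$ is small. They conjectured that it has none when $q$ is large. We determine exactly the potentials for which this conjecture holds. There is a threshold $q_*\in(0,\infty]$ such that stable hylomorphic Q-balls exist if and only if $q<q_*$, and no Q-ball, stable or not, exists for $q\ge 3q_*/\sqrt5$. We compute $q_*$ from $W$ up to absolute constants. The conjecture is true if $W$ is $C^3$ near the origin. It is false under the original hypotheses: some admissible potentials have stable charged Q-balls for every $q>0$.

## 1. Introduction

### Setting

Fix $m>0$ and put $g(s)=m^2s^2-2W(s)$. We assume throughout:

**(H)** $W\in C^1([0,\infty))$, $W\ge0$, $W(0)=0$, and $g(s)>0$ for some $s$. Moreover $|g'(s)|\le c(s^{1+\beta}+s^5)$ for some $c>0$ and $\beta\in(0,1]$.

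Hypotheses (W-i)–(W-iiii) of [1] imply (H). Unlike them, (H) allows the usual sextic potentials. For complex $\psi$ write $W(\psi)=W(|\psi|)$ and $W'(\psi)=W'(|\psi|)\psi/|\psi|$.

We work on $\mathbb R^3$, in the Coulomb gauge, with coupling $q>0$. Let $\dot H^1=\{h\in L^6:\nabla h\in L^2\}$. The phase space $X$ consists of the states
$$z=(\psi,\xi,A,P)\in H^1\times L^2\times\dot H^1\times L^2,$$
where $\psi,\xi$ are complex functions and $A,P$ are real divergence-free vector fields. Set
$$D_A=\nabla-iqA,\qquad n=\operatorname{Im}(\psi\bar\xi)\in L^1\cap L^{3/2},\qquad \phi=\frac{q}{4\pi|x|}*n\in\dot H^1 .$$
With $\mathbb P$ the Leray projection, the Klein–Gordon–Maxwell system is
$$
\begin{aligned}
\partial_t\psi&=\xi-iq\phi\psi, & \partial_t\xi&=D_A^2\psi-W'(\psi)-iq\phi\xi,\\
\partial_tA&=P, & \partial_tP&=\Delta A+q\,\mathbb P\operatorname{Im}(\bar\psi D_A\psi).
\end{aligned}\tag{1}
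$$
The energy and the charge are the $C^1$ functionals
$$E(z)=\frac12\int\big(|\xi|^2+|D_A\psi|^2+2W(\psi)+|\nabla\phi|^2+|P|^2+|\nabla A|^2\big),\qquad C(z)=\int n .$$

A **Q-ball** is a solution $(u,\phi,\omega)\in H^1\times\dot H^1\times\mathbb R$, with $u$ real and nonzero, of
$$-\Delta u+W'(u)=(\omega-q\phi)^2u,\qquad -\Delta\phi=q(\omega-q\phi)u^2. \tag{2}$$
We use the same name for the standing wave $\psi=e^{i(\theta-\omega t)}u$, $A=0$, and for its states. No sign or symmetry is imposed on $u$.

As in [1, §2.2], a state $z\ne0$ is a **hylomorphic soliton** if every sequence with $E(z_k)\to E(z)$ and $C(z_k)\to C(z)$ has a subsequence that converges after translations.

A **weak solution** is a weakly continuous curve in $X$, defined on an interval containing $0$, which solves (1) in distributions and satisfies $E(z(t))\le E(z(0))$. Every initial state has a global weak solution (Lemma 10). A set $\Gamma\subset X$ is **stable** if for each $\varepsilon>0$ there is $\delta>0$ such that every weak solution starting within $\delta$ of $\Gamma$ stays within $\varepsilon$ of $\Gamma$.

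### Previous results

Benci and Fortunato [1, 2] proved that a family of stable Q-balls exists for sufficiently small $q$. They assume that $W$ is subcritical and that the Cauchy problem is well posed. In the introduction of [1] they conjecture that stable charged Q-balls do not exist at strong coupling. Long [4] proved a perturbative stability theorem, also for small $q$.

Mugnai and Rinaldi [5] obtained standing waves for a prescribed $q$, without stability, under a condition on $W$ whose constants depend on $q$. Bonanno [6] obtained solitary waves with large coupling or charge for suitable potentials. Han and Su [7] proved existence for a sextic potential.

The nonexistence theorems in [5, 8, 9] rest on sign conditions that do not involve the size of $q$. In particular models, a maximal coupling has been observed numerically [10] and supported by physical arguments for radial solutions [11]. To my knowledge, the conjecture had been neither proved nor disproved.

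### New results

For real $u\in H^1$ define
$$J(u)=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big),\qquad K_q(u)=\min_{h\in\dot H^1}\int\Big(q^{-2}|\nabla h|^2+(1-h)^2u^2\Big),$$
and set
$$q_*=\sup\{q>0:\ 2J(u)<m^2K_q(u)\text{ for some }u\}.$$
For fixed $q$, let $I(\sigma)=\inf\{E(z):C(z)=\sigma\}$, let $\Gamma_\sigma$ be the set of minimizers, and let $\Lambda=\inf_{\sigma>0}I(\sigma)/\sigma$.

**Theorem 1.** Assume (H).

(a) Let $0<q<q_*$. Then $\Lambda<m$, and there is a nonempty open set $\Sigma\subset(0,\infty)$ on which $I(\sigma)/\sigma$ takes every value in $(\Lambda,m)$, with the following property. For every $\sigma\in\Sigma$, the set $\Gamma_\sigma$ is nonempty, compact up to translations, and stable. Its elements are hylomorphic solitons and are Q-balls with $u>0$.

(b) If $q\ge q_*$, there is no hylomorphic soliton.

(c) Every Q-ball satisfies
$$0<|\omega|\le m,\qquad q<\frac3{\sqrt5}\,\frac{|\omega|}{m}\,q_* .$$
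In particular, there is no Q-ball if $q\ge3q_*/\sqrt5$.

Put $g_\pm=\max(\pm g,0)$ and
$$\tau(s)=\int_0^s\sqrt{g_-(t)}\,dt,\qquad 
\kappa=\sup_{g(s)>0}\ \min\left\{\frac{g(s)}{s^3},\ \frac{g(s)^{3/2}}{s^2\tau(s)}\right\}\in(0,\infty].$$
The second entry is $+\infty$ when $\tau(s)=0$.

**Theorem 2.** There is an absolute constant $c_0$ such that, for every $W$ satisfying (H),
$$\frac{\kappa}{26\,m}\le q_*\le\frac{c_0\,\kappa}{m}.$$
Also $q_*\le\sup_{s>0}\big(ms-\sqrt{2W(s)}\big)/s^2$.

Since $g(s)/s^3\le m^2/s$, finiteness of $\kappa$ depends only on $W$ near $0$. The two theorems therefore give the following answer to the conjecture.

**Corollary 3.** If $\kappa<\infty$, there are no Q-balls for large $q$. If $\kappa=\infty$, there are stable charged Q-balls for every $q>0$. In particular:

* The conjecture is true if $g(s)\le cs^3$ near $0$, for instance if $W$ is $C^3$ near $0$.
* The conjecture is false if $g\ge0$ near $0$ and $\limsup_{s\to0}g(s)/s^3=\infty$.

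An explicit counterexample is
$$W(s)=\frac{m^2s^2}{2(1+\sqrt s)},\qquad g(s)=\frac{m^2s^{5/2}}{1+\sqrt s}.$$
This $W$ is nonnegative and $C^2$, and $0\le g'(s)\le\frac52m^2s^{3/2}$. It therefore satisfies all the hypotheses of [1], with $p=5/2$. In contrast, for $W(s)=\frac12m^2s^2(1-s^2/s_0^2)^2$, Theorem 2 gives $m/(26s_0)\le q_*\le m/s_0$.

For more regular potentials we also exclude standing waves with a magnetic field, such as spinning Q-balls.

**Theorem 4.** Assume also that $W\in C^2([0,\infty))$, $W>0$ on $(0,\infty)$, $W'(s)\ge0$ for large $s$, and $g'(s)\le cs^2$ near $0$. Then there is $q_1$ such that, for all $q\ge q_1$, $|\omega|\le m$ and $A\in\dot H^1$, the system
$$-D_A^2u+W'(u)=(\omega-q\phi)^2u,\qquad-\Delta\phi=q(\omega-q\phi)|u|^2$$
has no solution with $\phi\in\dot H^1$ and $0\neq u\in H^1(\mathbb R^3;\mathbb C)$ continuous and vanishing at infinity.

**Scope and credit.** The principle that $\inf E/|C|<m$ produces solitons, and the reduced energy $J+\sigma^2/(2K_q)$, are due to Benci and Fortunato [1–3]. Theorem 1(a) adds an open set of charges, allows critical growth, and removes the well-posedness assumption. The main new results are Theorem 1(b, c), Theorem 2, Corollary 3 and Theorem 4.

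The stability argument follows Cazenave and Lions [14], and the covering in §3 is a form of Gustin's boxing argument [15]. The special role of the exponent $3$ is known for the Schrödinger–Poisson equation [12, 13].

As in [1], stability refers to the set of minimizers. Uniqueness of weak solutions is not claimed. We do not decide whether stable Q-balls that are not hylomorphic exist for $q_*\le q<3q_*/\sqrt5\approx1.342\,q_*$.

## 2. The functional $K_q$

The integral defining $K_q(u)$ is continuous, coercive and strictly convex in $h$. Its minimizer $f$ is the unique solution in $\dot H^1$ of
$$-\Delta f=q^2(1-f)u^2. \tag{3}$$
Truncation shows that $0\le f\le1$. By linearity and uniqueness, the second equation of (2) is equivalent to $q\phi=\omega f$.

For $u\ne0$ write $K=K_q(u)$ and $F=q^{-2}\int|\nabla f|^2$, so that $K\geq F>0$. Testing (3) with $f$ gives
$$K=\int(1-f)u^2,\qquad K-F=\int(1-f)^2u^2. \tag{4}$$

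**Lemma 5.** $K_q(u)$ is nonincreasing in $q$ and continuous in $u\in H^1$. For $u\neq0$ and $\lambda,t>0$,
$$K_{q/\lambda}\big(u(\cdot/\lambda)\big)=\lambda^3K_q(u),\tag{5}$$
$$K_{q\sqrt{1+t}}(u)>K-tF,\tag{6}$$
$$\int u^2-K\le q^2\iint\frac{u(x)^2u(y)^2}{4\pi|x-y|}\,dx\,dy,\tag{7}$$
$$m^2K\le\int\Big(|\nabla u|^2+u^2(m-q|u|)_+^2\Big).\tag{8}$$

*Proof.* Monotonicity and (5) follow from the definition. Since we may restrict to $0\le h\le1$, we have $|K_q(u)-K_q(v)|\le\|u^2-v^2\|_1$.

For any $h\in\dot H^1$, (3), (4) and the Cauchy–Schwarz inequality give
$$
\begin{aligned}
K&=\int(1-f)(1-h)u^2+q^{-2}\int\nabla f\cdot\nabla h\\
&\le(K+tF)^{1/2}\left(\int(1-h)^2u^2+\frac{|\nabla h|^2}{(1+t)q^2}\right)^{1/2}.
\end{aligned}
$$
Hence $K_{q\sqrt{1+t}}(u)\ge K^2/(K+tF)>K-tF$.

For (7), use $\int u^2-K=\int fu^2$ and $f\le q^2(4\pi|x|)^{-1}*u^2$. For (8), take $h=\min(1,q|u|/m)$. ∎

Monotonicity, together with (6) for small $t$, shows that
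$$q<q_*\iff 2J(u)<m^2K_q(u)\ \text{ for some }u. \tag{9}$$

## 3. Proof of Theorem 2

If $q\ge\sup_s(ms-\sqrt{2W(s)})/s^2$, then $2W(s)\ge s^2(m-qs)_+^2$ for all $s$. By (8), $m^2K_q\le2J$. This proves the last assertion.

### The lower bound

Fix $s$ with $\gamma=g(s)>0$. Put $M=\max\{s\sqrt\gamma,\tau(s)\}$ and $R=24M/\gamma$. Let $U$ decrease from $U(0)=s$ to $U(L)=0$ according to $U'=-\sqrt{\gamma+g_-(U)}$. Then $L\le s/\sqrt\gamma\le R/24$, and
$$\int_0^L\big(U'^2+g_-(U)\big)\le2\int_0^LU'^2=2\int_0^s\sqrt{\gamma+g_-(t)}\,dt\le4M .$$

Let $u=s$ for $|x|\le R$, let $u=U(|x|-R)$ for $R\le|x|\le R+L$, and let $u=0$ elsewhere. Since $(25/24)^2<11/10$,
$$2J(u)-m^2\int u^2\le-\frac{4\pi}3\gamma R^3+16\pi\Big(\frac{25R}{24}\Big)^2M\le-\frac{3\pi}5\gamma R^3 .$$
By (7) and $(25/24)^5<5/4$,
$$\int u^2-K_q(u)\le q^2s^4\,\frac{8\pi}{15}\Big(\frac{25R}{24}\Big)^5\le\frac{2\pi}3q^2s^4R^5 .$$
Thus $2J(u)<m^2K_q(u)$ whenever $m^2q^2s^4R^2<\frac9{10}\gamma$. This holds for $mq=\gamma^{3/2}/(26s^2M)$, because $(24/26)^2<9/10$. Taking the supremum over $s$ gives $q_*\ge\kappa/(26m)$.

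### The upper bound

Assume $\kappa<\infty$. We show that $2J(u)\ge m^2K_q(u)$ when $q\ge c_0\kappa/m$. By density, and by passing to $|u|$, we may assume that $u\ge0$ is Lipschitz with compact support. Put
$$\mathcal E=\int\big(|\nabla u|^2+g_-(u)\big),\qquad w=\tau(u).$$
Then $w$ is Lipschitz with compact support, and $\int|\nabla w|\le\mathcal E/2$.

**Step 1: a covering.** We construct countably many cubes $Q_i$, with sides $\ell_i$ and weights $\lambda_i>0$, such that
$$\sum_i\lambda_i\ell_i^2\le c_1\mathcal E \tag{10}$$
with $c_1$ absolute, and such that each $x$ with $w(x)>0$ lies in some $Q_i$ with $w(x)\le\lambda_i$.

For each $j\in\mathbb Z$, choose $t_j\in(2^j,2^{j+1})$ so that the bounded open set $S_j=\{w>t_j\}$ satisfies
$$2^j\operatorname{Per}(S_j)\le\int_{2^j}^{2^{j+1}}\operatorname{Per}\{w>t\}\,dt .$$
Take the maximal dyadic cubes in which $S_j$ has density greater than $1/16$. They are disjoint and cover $S_j$. By maximality, the density in each is at most $1/2$. The relative isoperimetric inequality in a cube therefore bounds the sum of their squared sides by an absolute constant times $\operatorname{Per}(S_j)$.

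Give these cubes the weight $2^{j+2}$. Summing over $j$ and using the coarea formula gives (10). If $2^{j+1}\le w(x)<2^{j+2}$, then $x\in S_j$, which proves the covering property.

**Step 2: a test function.** By translating and scaling one cutoff, choose $\chi_i\in C_c^\infty$ with $0\le\chi_i\le1$, $\chi_i=1$ on $Q_i$, and $\int|\nabla\chi_i|^2=c_2\ell_i$. Define
$$a_i=\min\Big\{1,\frac{\kappa}{m^2}\sqrt{2c_1\lambda_i\ell_i}\Big\},\qquad 
h=\max\Big\{\min\Big(1,\frac{\kappa u}{m^2}\Big),\ \sup_ia_i\chi_i\Big\}.$$
The Dirichlet integral of a finite maximum is at most the sum of the Dirichlet integrals. Passing to the limit and using (10), we get $h\in\dot H^1$, $0\le h\le1$, and
$$\int|\nabla h|^2\le c_3\frac{\kappa^2}{m^4}\mathcal E,\qquad c_3=1+2c_1^2c_2. \tag{11}$$

**Step 3: the exceptional set.** Let $Z=\{g(u)>m^2hu^2\}$ and fix $x\in Z$. Since $g(u)\le m^2u^2$, we have $h(x)<1$. Hence $h\ge\kappa u/m^2$ at $x$, and so $g(u)>\kappa u^3$. The definition of $\kappa$ now forces $w(x)>0$ and
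$$g(u)^{3/2}\le\kappa u^2w\quad\text{at }x .$$

Choose $i$ with $x\in Q_i$ and $w(x)\le\lambda_i$. Since $a_i\le h(x)<1$,
$$g(u)>m^2a_iu^2=\kappa u^2\sqrt{2c_1\lambda_i\ell_i}\quad\text{at }x .$$
The last two displays give $g(u(x))\le\lambda_i/(2c_1\ell_i)$. Therefore
$$\int_Zg(u)\le\sum_i\frac{\lambda_i}{2c_1\ell_i}\,\ell_i^3\le\frac{\mathcal E}2. \tag{12}$$

**Step 4: conclusion.** Use $h$ in the definition of $K_q$. Since $1-(1-h)^2\ge h$, (11) and (12) give
$$
\begin{aligned}
2J(u)-m^2K_q(u)&\ge\mathcal E-\int\big(g_+(u)-m^2hu^2\big)-\frac{m^2}{q^2}\int|\nabla h|^2\\
&\ge\Big(\frac12-\frac{c_3\kappa^2}{m^2q^2}\Big)\mathcal E .
\end{aligned}
$$
So we may take $c_0=\sqrt{2c_3}$. ∎

## 4. Proof of Theorem 1(c)

Let $(u,\phi,\omega)$ be a Q-ball. Changing the signs of $\omega$ and $\phi$, we may assume $\omega\ge0$. Then $\Omega:=\omega-q\phi=\omega(1-f)$ lies in $[0,\omega]$, and $n=\Omega u^2\ge0$.

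**Regularity.** We have $-\Delta u=Vu$ with $|V|\le c(1+u^4)\in L^\infty+L^{3/2}$. For such $V$, the Brezis–Kato theorem [16] gives $u\in L^p$ for all $2\le p<\infty$. Hence $u\in W^{2,p}$ for these $p$. Thus $u$ is $C^1$, Lipschitz, and tends to $0$ at infinity. Since $n\in L^1\cap L^\infty$, also $\phi$ is $C^1$ and tends to $0$ at infinity.

**Two identities.** For a smooth vector field $Y$ with bounded gradient,
$$\int\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju+\mathcal R(Y)=\frac12\int\operatorname{div}Y\,\big(|\nabla u|^2+2W(u)-\Omega^2u^2\big), \tag{13}$$
where
$$\mathcal R(Y)=\frac{q^2}{8\pi}\iint n(x)n(y)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy .$$
For compactly supported $Y$, multiply the first equation of (2) by $Y\cdot\nabla u$ and integrate by parts. Symmetrization gives $q\int nY\cdot\nabla\phi=-\mathcal R(Y)$, and (13) follows. For general $Y$, apply this to the uniformly Lipschitz cutoffs $\chi(x/r)Y$ and let $r\to\infty$ by dominated convergence.

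If $b$ is smooth and bounded together with its first two derivatives, testing (2) with $bu$ gives
$$\int b|\nabla u|^2=\int b\big(\Omega^2u^2-uW'(u)\big)+\frac12\int u^2\Delta b. \tag{14}$$

**The frequency is at most $m$.** Suppose that $\mu=\omega^2-m^2>0$. Fix $k\in\mathbb N$. For $0<\varepsilon<1$ put
$$\rho=\Big(\frac{1+|x|^2}{1+\varepsilon|x|^2}\Big)^k,\qquad Y=\rho x,\qquad b=\operatorname{div}Y .$$
Since $\rho$ is radially nondecreasing, $\nabla Y$ is symmetric and $\nabla Y\ge\rho\,\mathrm{Id}$. In particular $\mathcal R(Y)\ge0$. Uniformly in $\varepsilon$,
$$|b|\le c_k\rho,\qquad|\Delta b|+|\Delta\rho|\le\frac{c_k\rho}{1+|x|^2}.$$

Insert (14) into (13). Since $2W(s)-sW'(s)=o(s^2)$ as $s\to0$, we obtain
$$\int\rho|\nabla u|^2\le\frac12\int b\big(2W(u)-uW'(u)\big)+\frac14\int u^2\Delta b\le\int\delta(x)\rho u^2 ,$$
where $\delta$ is bounded, independent of $\varepsilon$, and tends to $0$ at infinity. After enlarging $\delta$, (14) with $\rho$ in place of $b$ gives
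$$\int\rho|\nabla u|^2\ge\int(\mu-\delta(x))\rho u^2 .$$
Thus $\int(\mu-2\delta)\rho u^2\le0$. As $\delta\le\mu/4$ outside a fixed ball, $\int\rho u^2$ is bounded independently of $\varepsilon$.

It follows that $\int(1+|x|^2)^ku^2<\infty$ for every $k$. Since $u$ is Lipschitz, it decays pointwise faster than every power. Consequently $\nabla\phi=O(|x|^{-2})$.

Now
$$-\Delta u+(V_1+V_2)u=\mu u,\qquad V_1=\frac{W'(u)}u-m^2,\quad V_2=\omega^2-\Omega^2,$$
with $V_1=0$ where $u=0$. Both potentials are bounded and $V_2\in C^1$. Since $|V_1|\le c|u|^\beta$, the functions $|x|V_1$, $V_2$ and $|x||\nabla V_2|$ tend to $0$ at infinity. By the Kato–Agmon–Simon theorem [17, Theorem XIII.58], such an operator has no positive eigenvalue. This contradiction proves $\omega\le m$.

**The bound on $q$.** Take $Y=x$ in (13). Then $\mathcal R(Y)=\frac12\int|\nabla\phi|^2=\frac12\omega^2F$, and (4) gives
$$\frac13\int|\nabla u|^2+2\int W(u)=\omega^2\Big(K-\frac23F\Big). \tag{15}$$
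The left side is positive, so $\omega>0$. By (6) with $t=2/3$, the right side is less than $\omega^2K_{q'}(u)$, where $q'=q\sqrt{5/3}$.

Let $\lambda=\sqrt3\,\omega/m$ and $v=u(\cdot/\lambda)$. Using $W\ge0$, $\omega\le m$, (15) and (5), we find
$$
\begin{aligned}
2\lambda^{-3}J(v)&=\frac{m^2}{3\omega^2}\int|\nabla u|^2+2\int W(u)\\
&\le\frac{m^2}{\omega^2}\Big(\frac13\int|\nabla u|^2+2\int W(u)\Big)\\
&<m^2K_{q'}(u)=\lambda^{-3}m^2K_{q'/\lambda}(v).
\end{aligned}
$$
By (9), $q_*>q'/\lambda=\sqrt5\,mq/(3\omega)$. ∎

## 5. Proof of Theorem 1(a) and (b)

### Energy at fixed charge

By (H), $W(s)\ge m^2s^2/4-cs^6$. The diamagnetic inequality $|\nabla|\psi||\le|D_A\psi|$ and Sobolev's inequality give
$$\|\psi\|_6^2\le cE,\qquad\|\psi\|_2^2\le c(E+E^3),\qquad\|\nabla\psi\|_2\le\|D_A\psi\|_2+q\|A\|_6\|\psi\|_3 .$$
Hence sets of bounded energy are bounded in $X$, and $E(z_k)\to0$ implies $z_k\to0$.

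Also $g(s)\le cs^{2+\beta}$ for all $s$, and $\frac12(|\xi|^2+m^2|\psi|^2)\ge m|n|$. Therefore
$$E(z)\ge m|C(z)|-c\|\psi\|_{2+\beta}^{2+\beta}. \tag{16}$$

**Lemma 6.** We have
$$I(\sigma)=\inf_{u\ne0}\Big(J(u)+\frac{\sigma^2}{2K_q(u)}\Big)\le m|\sigma| .$$
The function $I$ is continuous, and it is concave and nondecreasing as a function of $\sigma^2$. Moreover $I(\sigma)/\sigma\to m$ as $\sigma\downarrow0$, and $\Lambda<m$ if and only if $q<q_*$.

*Proof.* Let $z\in X$ with $u=|\psi|\ne0$. Since $-\Delta\phi=qn$ and $|n|\le u|\xi|$,
$$|C(z)|=\Big|\int(1-f)n+\frac1q\int\nabla f\cdot\nabla\phi\Big|\le K_q(u)^{1/2}\big(\|\xi\|_2^2+\|\nabla\phi\|_2^2\big)^{1/2}.$$
Thus
$$E(z)\ge J(u)+\frac{C(z)^2}{2K_q(u)}+\frac12\int\big(|D_A\psi|^2-|\nabla u|^2+|P|^2+|\nabla A|^2\big), \tag{17}$$
and the last integrand is nonnegative. Conversely, by (3) and (4), the state
$$z_{u,\sigma}=\Big(u,\ -\frac{i\sigma}{K_q(u)}(1-f)u,\ 0,\ 0\Big)$$
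has charge $\sigma$ and energy $J(u)+\sigma^2/(2K_q(u))$. This proves the formula for $I$; both sides vanish when $\sigma=0$. Concavity and monotonicity follow. Minimizing in $\sigma$ gives $\Lambda=\inf_u\sqrt{2J(u)/K_q(u)}$, so the last assertion follows from (9).

Take a real $\chi\in C_c^\infty$ with $\|\chi\|_2=1$, and put $\chi_k=k^{-3/2}\chi(\cdot/k)$. For real $a,b$, the states $y_k=(a\chi_k,-ib\chi_k,0,0)$ satisfy
$$C(y_k)=ab,\qquad E(y_k)\to\tfrac12(m^2a^2+b^2). \tag{18}$$
Taking $b=\pm ma$ gives $I(\sigma)\le m|\sigma|$. Together with concavity, this gives continuity.

Finally, for small $\sigma>0$, a state with $C=\sigma$ and $E\le2m\sigma$ has $\|\psi\|_{2+\beta}^2\le c\sigma$. So (16) gives $I(\sigma)\ge m\sigma-c\sigma^{1+\beta/2}$. ∎

**Proof of Theorem 1(b).** Let $q\ge q_*$ and $z\ne0$. By Lemma 6, $E(z)\ge m|C(z)|$. We can therefore choose $a,b$ in (18) so that $C(y_k)=C(z)$ and $E(y_k)\to E(z)>0$. Any translates of the $y_k$ converge weakly to $0$, so no subsequence of them converges strongly. ∎

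### Compactness

From now on let $q<q_*$. Let $\Sigma$ be the interior of the set of $\sigma>0$ such that
$$I(\sigma)<m\sigma,\qquad I(\sigma)<I(a)+I(\sigma-a)\quad\text{for all }0<a<\sigma. \tag{19}$$

**Lemma 7.** For each $\lambda\in(\Lambda,m)$ there is $\sigma\in\Sigma$ with $I(\sigma)=\lambda\sigma$.

*Proof.* By Lemma 6 there is a smallest $\sigma>0$ with $I(\sigma)=\lambda\sigma$, and $I(a)>\lambda a$ for $0<a<\sigma$. So (19) holds at $\sigma$, and its first inequality holds nearby.

If $\sigma\notin\Sigma$, there are $\sigma_k\to\sigma$ and $0<a_k\le\sigma_k/2$ with
$$I(\sigma_k)\ge I(a_k)+I(\sigma_k-a_k).$$
By continuity and (19) at $\sigma$, we have $a_k\to0$. Fix $0<b<\sigma$. For large $k$, concavity in $\sigma^2$ gives
$$\frac{I(a_k)}{a_k(2\sigma_k-a_k)}\le\frac{I(\sigma_k)-I(\sigma_k-a_k)}{\sigma_k^2-(\sigma_k-a_k)^2}\le\frac{I(\sigma_k)-I(b)}{\sigma_k^2-b^2}.$$
In the limit, $m/(2\sigma)\le\lambda/(\sigma+b)$. Letting $b\uparrow\sigma$ gives $m\le\lambda$, a contradiction. ∎

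**Lemma 8.** If $r_k\rightharpoonup0$ in $X$, then
$$E(z+r_k)=E(z)+E(r_k)+o(1),\qquad C(z+r_k)=C(z)+C(r_k)+o(1).$$
In particular, $E$ is weakly sequentially lower semicontinuous.

*Proof.* Write $r_k=(\psi_k,\xi_k,A_k,P_k)$. The claim is clear for $C$ and for the terms $|\xi|^2$, $|P|^2$, $|\nabla A|^2$ of $E$.

By Rellich's theorem, $\psi_k,A_k\to0$ in $L^p_{\rm loc}$ for $p<6$. Hence $|\psi_k|^2$, $|A_k|^2$ and $|\psi_k|^{6/5}$ tend weakly to $0$ in $L^{3/2}$, $L^3$ and $L^{5/2}$ respectively. It follows that
$$\|A\psi_k\|_2+\|A_k\psi\|_2+\|\psi_k\bar\xi\|_{6/5}\to0 .$$
The same argument shows that multiplication by $\psi$ is compact from $\dot H^1$ to $L^2$. By duality, $\psi\bar\xi_k\to0$ in $\dot H^{-1}$. Since $L^{6/5}\subset\dot H^{-1}$, we get
$$
\begin{aligned}
D_{A+A_k}(\psi+\psi_k)&=D_A\psi+D_{A_k}\psi_k+o(1)&&\text{in }L^2,\\
n(z+r_k)&=n(z)+n(r_k)+o(1)&&\text{in }\dot H^{-1}.
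\end{aligned}
$$
The sequences $D_{A_k}\psi_k$ and $n(r_k)$ are bounded in these spaces and tend to $0$ in distributions, hence weakly. So $\|D_A\psi\|_2^2$ and $\|\nabla\phi\|_2^2=q^2\|n\|_{\dot H^{-1}}^2$ split as claimed.

Finally, (H) gives
$$|W(a+b)-W(a)|\le\varepsilon(|a|^2+|a|^6)+c_\varepsilon(|b|^2+|b|^6).$$
The Brezis–Lieb theorem [18, Theorem 2], applied along subsequences converging almost everywhere, then gives $\int|W(\psi+\psi_k)-W(\psi_k)-W(\psi)|\to0$. ∎

**Lemma 9.** Let $\sigma\in\Sigma$, $C(z_k)\to\sigma$ and $E(z_k)\to I(\sigma)$. Then, after translations, a subsequence converges in $X$ to an element of $\Gamma_\sigma$.

*Proof.* The sequence is bounded. By (16) and (19), its first components stay away from $0$ in $L^{2+\beta}$. Lions' lemma [19, Lemma I.1] says that such a bounded sequence in $H^1$ has translates with a nonzero weak limit along a subsequence. So we may assume $z_k=z+r_k$ with $z\ne0$ and $r_k\rightharpoonup0$.

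Put $a=C(z)$. Lemma 8 and the continuity of $I$ give
$$I(\sigma)=E(z)+\lim E(r_k)\ge E(z)+I(\sigma-a).$$
The case $a\le0$ is impossible, because $E(z)>0$ and $I(\sigma-a)\ge I(\sigma)$. The case $0<a<\sigma$ contradicts (19). Hence $a\ge\sigma$ and $E(z)\ge I(\sigma)$. It follows that $E(r_k)\to0$, and so $r_k\to0$. ∎

### The dynamics

**Lemma 10.** Every $z_0\in X$ is the initial value of a weak solution defined on $\mathbb R$. Every weak solution conserves $C$.

*Proof.* Choose increasing finite-dimensional spaces $V_k$ of complex Schwartz functions, and $V_k'$ of divergence-free Schwartz fields, whose unions are dense in the respective Schwartz spaces. Put $X_k=V_k\times V_k\times V_k'\times V_k'$.

Hamilton's equations for $E|_{X_k}$, with respect to the real $L^2$ inner product, are the equations (1) projected orthogonally onto $X_k$. Their right sides are continuous, so local solutions exist. These conserve $E$ and are therefore global. Choose such solutions $z_k$ with $z_k(0)\to z_0$ in $X$. They are bounded in $X$, uniformly in $k$ and $t$.

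Pair a right side of (1) with a fixed Schwartz function. The resulting functional is bounded on bounded subsets of $X$. It is also weakly sequentially continuous. Indeed, along a weakly convergent sequence:

* $D_A\psi$ and $\nabla\phi$ converge weakly in $L^2$, by the proof of Lemma 8;
* $\psi$, $A$ and $\phi$ converge strongly in $L^p_{\rm loc}$ for $p<6$;
* $W'(\psi)$ converges in $L^1_{\rm loc}$ and is bounded in $L^2+L^{6/5}$.

The pairings of $z_k(t)$ with a fixed element of $\bigcup X_j$ are thus uniformly Lipschitz in $t$ for large $k$. By Arzelà–Ascoli and a diagonal argument, a subsequence satisfies $z_k(t)\rightharpoonup z(t)$ for every $t$, with $z$ weakly continuous.

Dominated convergence in the time-integrated equations shows that $z$ solves (1). Divergence-free test fields suffice for the last two equations, since both sides are divergence free. Lemma 8 gives $E(z(t))\le E(z_0)$.

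For any weak solution, (1) gives
$$\psi\in L^\infty_tH^1\cap W^{1,\infty}_tL^2,\qquad\xi\in L^\infty_tL^2\cap W^{1,\infty}_tH^{-1}.$$
So $\int\psi\bar\xi$ is continuous in $t$, and mollification in time justifies
$$\frac d{dt}\int\psi\bar\xi=\int\big(|\xi|^2-|D_A\psi|^2-|\psi|W'(|\psi|)\big).$$
The right side is real, so $C$ is constant. ∎

**Proof of Theorem 1(a).** Lemmas 6 and 7 give the assertions on $\Lambda$ and $\Sigma$. Fix $\sigma\in\Sigma$. By Lemma 9, $\Gamma_\sigma$ is nonempty, is compact up to translations, and consists of hylomorphic solitons.

Let $z\in\Gamma_\sigma$ and $u=|\psi|$. By (17), $A=P=0$ and $|\nabla\psi|=|\nabla u|$, and $z_{u,\sigma}$ is also a minimizer. Since $C'(z)\ne0$, there is a Lagrange multiplier $\omega$ with $E'(z)=\omega C'(z)$. This reads
$$\xi=-i(\omega-q\phi)\psi,\qquad-\Delta\psi+W'(\psi)=(\omega-q\phi)^2\psi .$$
Applied to $z_{u,\sigma}$, this shows that $u\ge0$ is the profile of a Q-ball. By §4, $u$ is $C^1$ and $|\Delta u|\le cu$. The strong maximum principle gives $u>0$. Then
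$$|\nabla\psi|^2=|\nabla u|^2+u^2|\nabla(\psi/u)|^2,$$
so $\psi/u$ is constant. Hence $z$ is a Q-ball.

Suppose that $\Gamma_\sigma$ is not stable. Then there are weak solutions $z_k$, times $t_k$ and $\varepsilon>0$ with
$$\operatorname{dist}(z_k(0),\Gamma_\sigma)\to0,\qquad\operatorname{dist}(z_k(t_k),\Gamma_\sigma)\ge\varepsilon .$$
By compactness up to translations, $E(z_k(0))\to I(\sigma)$ and $C(z_k(0))\to\sigma$. Lemma 10 gives $C(z_k(t_k))\to\sigma$. Moreover
$$I\big(C(z_k(t_k))\big)\le E(z_k(t_k))\le E(z_k(0)),$$
so $E(z_k(t_k))\to I(\sigma)$. This contradicts Lemma 9. ∎

## 6. Proof of Theorem 4

Choose $S>0$ with $W'\ge0$ on $[S,\infty)$. Define $G$ by $G(0)=0$ and $G'=\chi W'$, where $0\le\chi\le1$ is a smooth compactly supported cutoff equal to $1$ on $[0,S]$. Then $G'\le W'$, and $G'$ is Lipschitz with some constant $L$.

The function $G$ is strictly increasing near $0$ and has a positive infimum on each $[s,\infty)$ with $s>0$. Using also $g'\le cs^2$, we can choose $b,\eta>0$, with $3\eta<\min(S,m/b)$, such that
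$$W'(s)\ge s(m-bs)^2\ \text{ for }0\le s\le3\eta,\qquad G(s)>G(3\eta)\ \text{ for }s>3\eta. \tag{20}$$
Let $q\ge q_1:=\max\{b,\sqrt{m^2+L}/\eta\}$, and suppose that a solution exists.

Put $v=|u|$ and $\Omega=|\omega|(1-f)$, with $f$ associated with $v$ as in §2. Then $\Omega$ is continuous, $0\le\Omega\le m$, and $\Delta\Omega=q^2v^2\Omega$. Kato's inequality gives $\Delta v\ge W'(v)-\Omega^2v$ in distributions.

Set $w=v+\eta\Omega/m$. On the bounded open set $O=\{w>2\eta\}$ we have $v>\eta$, and therefore
$$\Delta w\ge G'(w)+\Omega\Big(\frac{\eta q^2v^2}m-mv-\frac{L\eta}m\Big)\ge G'(w).$$

We claim that $w\le3\eta$. Let $U=3\eta$ on $(-\infty,0]$. On $[0,\infty)$, let $U$ solve
$$U''=G'(U),\qquad U(0)=3\eta,\quad U'(0)=0.$$
Since $G'(3\eta)>0$ and $U'^2=2(G(U)-G(3\eta))$, (20) shows that $U$ increases to $\infty$. On $\mathbb R$, the function $U$ is $C^{1,1}$ and satisfies $U''\le G'(U)$.

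Suppose that $\max w>3\eta$. Since $\{w\ge3\eta\}$ is compact, there is a least $t$ for which
$$d(x)=U(x_1+t)-w(x)\ge0\quad\text{on }\mathbb R^3 .$$
For this $t$, the zero set of $d$ is a nonempty compact subset of $O$. In $O$ we have $\Delta d\le Ld$, so the strong maximum principle makes the zero set open as well. This is impossible, and the claim follows.

Thus $v\le3\eta$. Test the equation for $u$ with $\bar u$, and use the diamagnetic inequality, (20) and (4). This gives
$$\int\Big(|\nabla v|^2+v^2(m-bv)_+^2\Big)\le\omega^2\big(K_q(v)-F\big)<m^2K_q(v).$$
Since $q\ge b$, this contradicts (8). ∎
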